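\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\post}{\mathsf{post}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\tmain}{\mathsf{main}}
\newcommand{\tside}{\mathsf{side}}
\newcommand{\tspawn}{\mathsf{spawn}}
\newcommand{\tprobe}{\mathsf{probe}}
\newcommand{\pspace}{\textsc{PSpace}}
\newcommand{\expspace}{\textsc{ExpSpace}}
\newcommand{\conexp}{\textsc{coNExpTime}}

\title{Separability of Workflow Nets is Undecidable,\\ but Decidable under Soundness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Workflow nets are Petri nets that describe the handling of a case, such as an order or an insurance claim.
When several cases are in progress, their tokens cannot be told apart, and a transition may combine tokens of different cases.

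A net is separable if this mixing enables nothing new: the transitions fired in a run with any number of cases can be distributed over runs with one case each.
Van Hee, Sidorova, and Voorhoeve introduced the property in 2003, together with a stronger variant (serialisability) and a weaker one (weak separability).
They left open whether separability is decidable.

We answer this question.
We show that a violation of any of the three properties needs no more cases than a single transition consumes tokens.
For bounded nets, and hence for all 1-sound nets, this turns the properties into inclusions between finite automata.
On these nets, serialisability is in \expspace, separability is in \conexp, and weak separability is \pspace-complete.
For arbitrary workflow nets, we prove that separability and weak separability are undecidable, already with two cases.
\end{abstract}

\section{Introduction}

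Workflow nets are a standard model of business processes~\cite{Aalst97}.
A case starts as a token on the source place $i$.
It is split into subtasks that proceed concurrently, and it ends as a token on the sink place $f$.
The basic correctness requirement is \emph{1-soundness}: a single case can always be completed, without tokens being left behind.

A process usually handles many cases at the same time.
Since tokens carry no identity, the cases may interfere.
Consider the net in Figure~\ref{fig:orders}.
It is 1-sound, as every choice $t_j$ is completed by $u_j$.
With two tokens on $i$, however, it can fire $t_1t_2u_3$.
Here $u_3$ combines the shipping mode of the first order with the payment mode of the second.
The remaining tokens on $b$ and $c$ are stuck.

\begin{figure}[t]
\centering
$\begin{array}{l@{\qquad\qquad}l@{\qquad\qquad}l}
t_1\colon i\to a+c & t_2\colon i\to b+d & t_3\colon i\to a+d\\[2pt]
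u_1\colon a+c\to f & u_2\colon b+d\to f & u_3\colon a+d\to f
\end{array}$
\caption{Handling of orders.
Shipping is standard ($a$) or express ($b$), and payment is by invoice ($c$) or by card ($d$).
Express shipping on invoice is not offered.}
\label{fig:orders}
\end{figure}

Van Hee, Sidorova, and Voorhoeve~\cite{HSV03} proposed three properties that rule out such interference.
Each requires every run to be explained by independent single-case runs.
For \emph{serialisability}, the run must be an interleaving of them.
For \emph{separability}, it must fire the same transitions equally often.
For \emph{weak separability}, it must reach the same marking.
A 1-sound net with any of these properties is \emph{sound}, that is, it can complete any number of cases.
The decidability of both soundness and separability was left open in~\cite{HSV03}.
Soundness has since been shown decidable~\cite{HSV04} and \pspace-complete~\cite{BMO22}.
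To our knowledge, the question for separability has remained open.

We settle it.
Even when a single case has finitely many states, the properties quantify over all numbers of cases.
We remove this quantifier by showing that a net with a violation has one in a normal form.
It consists of $w$ independent cases followed by one transition, where $w$ is the largest number of tokens that a transition consumes (Theorem~\ref{thm:nf}).
We then prove that a bounded net with any of the properties has at most exponentially many single-case markings.
Together, these facts reduce the properties to inclusions between automata of exponential size.
So all three are decidable for bounded nets, which include the 1-sound ones, and weak separability is \pspace-complete there (Theorem~\ref{thm:bounded}).
Without boundedness, separability and weak separability are undecidable (Theorem~\ref{thm:undec}).
We do not determine the exact complexity of the two stronger properties on bounded nets, nor whether serialisability is decidable for unbounded nets.

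\paragraph{Related work}
Earlier results on separability give sufficient conditions.
Van Hee et al.~\cite{HSV03} treat nets built from state machines and acyclic marked graphs by refinement.
Best et al.~\cite{BEWW07} and Best and Darondeau~\cite{BD11} treat classes of conflict-free and persistent Petri nets.
They fix the number of cases, and they call the first two properties above strong and weak separability.
We keep the names from~\cite{HSV03}.
Our undecidability result also holds for every fixed number $k\geq 2$ of cases.

The proofs use several known techniques.
Cancelling a last step of a shortest violation, so that the rest is well behaved, is used in the analysis of robustness against relaxed memory models by Burckhardt and Musuvathi~\cite{BM08} and by Derevenetc and Meyer~\cite{DM14}.
Supplying tokens by additional cases, so that linear algebra applies, is part of the soundness algorithms~\cite{HSV04,BMO22}.
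Jan\v{c}ar~\cite{Jancar95} proved undecidability results for Petri nets by making wrong zero tests exploitable instead of preventing them.
Certifying zero tests by the total number of loop iterations is due to Czerwi\'{n}ski et al.~\cite{CLLLM21}.

\section{Net Model}

We write multisets over a finite set $P$ as sums, such as $2p+q$, and identify them with vectors in $\N^P$.
They are compared componentwise, and $|m|$ is the number of elements of $m$.
For a sequence $\sigma\in T^*$, the \emph{Parikh vector} $\Psi(\sigma)\in\N^T$ counts the occurrences of each letter.
A sequence is an \emph{interleaving} of $\sigma_1,\dots,\sigma_k$ if its positions can be partitioned into $k$ subsequences that spell $\sigma_1,\dots,\sigma_k$.

A \emph{Petri net} is a tuple $N=(P,T,\pre,\post)$ with finite sets of places $P$ and transitions $T$, and with $\pre,\post\colon T\to\N^P$.
We specify a transition as $t\colon\pre(t)\to\post(t)$.
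The entries of these vectors are the \emph{arc weights}, and they are encoded in unary.
The \emph{effect} of $t$ is $\Delta(t):=\post(t)-\pre(t)$.
We extend $\Delta$ additively to sequences and to vectors in $\N^T$.
A \emph{marking} $m\in\N^P$ \emph{enables} $t$ if $m\geq\pre(t)$, and firing $t$ leads to $m+\Delta(t)$.

A \emph{workflow net} has two distinct places $i$ and $f$.
No transition produces tokens on $i$, and none consumes tokens from $f$.
In the graph of the net, every place and every transition is reachable from $i$ and can reach $f$.
In particular, $\pre(t)\neq 0$ and $\post(t)\neq 0$ for all $t$.

Let $\Run_k$ be the set of sequences that can be fired from the marking $k\cdot i$, and let $\Reach_k$ be the set of markings they lead to.
A \emph{run} is an element of some $\Run_k$.
A \emph{case} is an element of $\Run_1$.
Every interleaving of $k$ cases belongs to $\Run_k$.
The net is \emph{bounded} if $\Reach_1$ is finite.
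It is \emph{$k$-sound} if $k\cdot f$ is reachable from every marking in $\Reach_k$, and \emph{sound} if it is $k$-sound for all $k\geq 1$.

\begin{lemma}[\cite{Aalst97}]\label{lem:soundbounded}
Every 1-sound workflow net is bounded.
\end{lemma}
\begin{proof}
Otherwise, by Dickson's lemma, $\Reach_1$ contains markings $m$ and $m+d$ with $d\geq 0$ and $d\neq 0$.
A sequence from $m$ to $f$ leads from $m+d$ to $f+d$.
The token on $f$ is never consumed, and every transition produces a token.
So all markings reachable from $f+d$ have at least two tokens, contradicting 1-soundness.
\qed
\end{proof}

\section{Separability}

Consider a run $\sigma$ and a tuple of cases $(\sigma_1,\dots,\sigma_k)$ with $k\geq 0$.
We compare them on the level of sequences, of Parikh vectors, or of markings:
\begin{description}
\item[(S)] $\sigma$ is an interleaving of $\sigma_1,\dots,\sigma_k$.
\item[(P)] $\Psi(\sigma)=\Psi(\sigma_1)+\dots+\Psi(\sigma_k)$.
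\item[(M)] $\Delta(\sigma)=\Delta(\sigma_1)+\dots+\Delta(\sigma_k)$.
\end{description}
For $X\in\{\mathrm{S},\mathrm{P},\mathrm{M}\}$, the tuple is an \emph{$X$-explanation} of $\sigma$ if condition $(X)$ holds.
A run without an $X$-explanation is an \emph{$X$-violation}.
The net is \emph{serialisable} if it has no S-violation, \emph{separable} if it has no P-violation, and \emph{weakly separable} if it has no M-violation.
Condition (S) implies (P), and (P) implies (M).

\begin{example}\label{ex:explanations}
In Figure~\ref{fig:orders}, the run $t_1t_2u_3$ leads from $2i$ to $b+c+f$.
This is not a sum of markings from $\Reach_1=\{i,\ a+c,\ b+d,\ a+d,\ f\}$, so the run is an M-violation.
To distinguish (S) from (P), take the transitions
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
o\colon i\to r+s & x\colon r\to a & u\colon a+b\to f\\
y\colon s\to b & z\colon s\to c & v\colon a+c\to f.
\end{array}
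\]
The run $oxyozv$ has the P-explanation $(oxzv,\ oy)$.
In an S-explanation, $x$ and $y$ would belong to the case opened first and $z$ to the other one.
Neither case could then fire $v$.
\end{example}

It is common to explain a run from $k\cdot i$ by exactly $k$ cases.
This makes no difference.

\begin{lemma}\label{lem:count}
If $\sigma\in\Run_k$ has an $X$-explanation, then it has one with exactly $k$ cases.
The markings reached by these cases sum up to $k\cdot i+\Delta(\sigma)$.
\end{lemma}
\begin{proof}
A non-empty case consumes the token on $i$ in its first step and has effect $-1$ on $i$.
By (M), an explanation of $\sigma$ contains exactly $-\Delta(\sigma)(i)\leq k$ non-empty cases.
Empty cases can be added and removed at will.
The second claim follows from (M).
\qed
\end{proof}

\section{Normal-Form Violations}

Fix a workflow net and let $w:=\max\{|\pre(t)| : t\in T\}$.
A sequence $\tau t$ with $t\in T$ is in \emph{normal form} if the following holds:
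\begin{description}
\item[(NF-A)] $\tau$ is an interleaving of $w$ cases.
\item[(NF-B)] The marking $w\cdot i+\Delta(\tau)$ enables $t$.
\end{description}
Such a sequence belongs to $\Run_w$, and only its last step can mix cases.
This section establishes the following theorem, which does not assume boundedness.

\begin{theorem}\label{thm:nf}
Let $X\in\{\mathrm{S},\mathrm{P},\mathrm{M}\}$.
A workflow net has an $X$-violation iff it has one in normal form.
\end{theorem}

One direction is trivial.
For the other, take a shortest $X$-violation.
The empty run is explained by the empty tuple, so the violation has the form $\sigma t$.
Choose $k\geq w$ with $\sigma t\in\Run_k$.
By minimality and Lemma~\ref{lem:count}, $\sigma$ has an $X$-explanation $(\sigma_1,\dots,\sigma_k)$.
The markings $m_j:=i+\Delta(\sigma_j)$ satisfy $m_1+\dots+m_k\geq\pre(t)$.
Since $\pre(t)$ has at most $w$ tokens, some $w$ of the summands cover it.
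After renumbering,
\begin{equation}\label{eq:cover}
m_1+\dots+m_w\geq\pre(t).
\end{equation}
We now discard the other cases.
If $X=\mathrm{S}$, fix a partition of the positions of $\sigma$ that witnesses (S), and let $\tau$ be the subsequence formed by the positions of $\sigma_1,\dots,\sigma_w$.
Otherwise, let $\tau:=\sigma_1\cdots\sigma_w$.

\begin{lemma}\label{lem:isnf}
The sequence $\tau t$ is in normal form.
\end{lemma}
\begin{proof}
(NF-A) holds by construction.
We have $w\cdot i+\Delta(\tau)=m_1+\dots+m_w$, so (NF-B) is~\eqref{eq:cover}.
\qed
\end{proof}

\begin{lemma}\label{lem:isviolation}
The run $\tau t$ is an $X$-violation.
\end{lemma}
\begin{proof}
Suppose $(\tau_1,\dots,\tau_\ell)$ is an $X$-explanation of $\tau t$.
We show that the tuple $(\tau_1,\dots,\tau_\ell,\sigma_{w+1},\dots,\sigma_k)$ is an $X$-explanation of $\sigma t$, which is a contradiction.

For $X=\mathrm{S}$, the run $\sigma t$ is an interleaving of $\tau t,\sigma_{w+1},\dots,\sigma_k$.
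We split the positions of $\tau t$ further according to $\tau_1,\dots,\tau_\ell$.
For $X=\mathrm{P}$, we have
\[
\Psi(\sigma t)=\Psi(\tau t)+\sum_{j>w}\Psi(\sigma_j)=\sum_{j\leq\ell}\Psi(\tau_j)+\sum_{j>w}\Psi(\sigma_j).
\]
For $X=\mathrm{M}$, the same equation holds with $\Delta$ in place of $\Psi$.
\qed
\end{proof}

Lemmas~\ref{lem:isnf} and~\ref{lem:isviolation} yield Theorem~\ref{thm:nf}.

\begin{example}
The number $w$ cannot be lowered, even for sound nets.
For $w\geq 2$, take the transitions $i\to p$, $p\to f$, $w\cdot p\to q$, and $q\to w\cdot f$.
Runs with fewer than $w$ cases use only the first two transitions and have S-explanations.
With $w$ cases one can mark $q$, which no single case can do.
\end{example}

\section{From Normal-Form Violations to Inclusion}

By Theorem~\ref{thm:nf}, each of the three properties can be expressed in terms of the behaviour of a single case.
We first phrase them as inclusions.
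Then we bound the number of single-case markings, and finally we derive the complexity bounds.

\subsection{Generating Normal-Form Runs}

We define two automata over the alphabet $T$.
Automaton $A$ has the states $(m_1,\dots,m_w)\in\Reach_1^w$, all of them accepting, and starts in $(i,\dots,i)$.
On reading $t$, it picks a component that enables $t$ and fires $t$ there.
So $L(A)$ is the set of interleavings of $w$ cases.
Automaton $A^+$ extends $A$ by a new state, which becomes the only accepting one.
There is a $t$-labelled edge from $(m_1,\dots,m_w)$ to this state whenever $m_1+\dots+m_w\geq\pre(t)$.
So $L(A^+)$ is the set of normal-form runs.

\begin{lemma}\label{lem:inclusion}
A workflow net is
\begin{enumerate}
\item serialisable iff $L(A^+)\subseteq L(A)$,
\item separable iff $\Psi(L(A^+))\subseteq\Psi(L(A))$,
\item weakly separable iff for all $m_1,\dots,m_w\in\Reach_1$ and all $t$ enabled in $\sum_j m_j$ there are $m_1',\dots,m_w'\in\Reach_1$ with $\sum_j m_j'=\sum_j m_j+\Delta(t)$.
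\end{enumerate}
\end{lemma}
\begin{proof}
Each condition says that every normal-form run has an explanation of the respective kind with exactly $w$ cases.
Apply Lemma~\ref{lem:count} and Theorem~\ref{thm:nf}.
\qed
\end{proof}

This already gives decidability for many unbounded nets.
We use that a Presburger formula for the reachability set of a Petri net can be computed whenever this set is semilinear~\cite{Leroux13}.

\begin{corollary}
Weak separability is decidable for workflow nets in which $\Reach_1$ is semilinear.
Separability is decidable for those in which $\Psi(\Run_1)$ is semilinear.
\end{corollary}
\begin{proof}
Given a formula for $\Reach_1$, condition~3 is a Presburger sentence.
For the second claim, add for each transition a place that counts its firings.
The reachability set becomes $\{(i+\Delta(x),x) : x\in\Psi(\Run_1)\}$, which is semilinear.
So we can compute a formula for $\Psi(\Run_1)$.
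The set $\Psi(L(A))$ consists of the sums $x$ of $w$ vectors from $\Psi(\Run_1)$.
The set $\Psi(L(A^+))$ consists of the vectors $x+\Psi(t)$ with $x\in\Psi(L(A))$ and $w\cdot i+\Delta(x)\geq\pre(t)$.
Hence condition~2 is a Presburger sentence.
\qed
\end{proof}

\subsection{Bounding the Markings}

For bounded nets, the automata $A$ and $A^+$ are finite.
Boundedness alone gives no useful bound on their size, but weak separability does.
Let $W$ be the largest arc weight and $K:=|P|!\cdot W^{|P|}$.

\begin{lemma}\label{lem:bound}
In a bounded and weakly separable workflow net, every $m\in\Reach_1$ satisfies $|m|\leq K$.
\end{lemma}
\begin{proof}
Let $P'$ be the set of places marked by some element of $\Reach_1$.
Let $T'$ be the set of transitions that consume only from $P'$.
Cases use only transitions from $T'$.
By running cases side by side, we see that every multiset over $P'$ is covered by a marking in some $\Reach_k$.
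By Lemma~\ref{lem:count}, every marking in $\Reach_k$ is a sum of $k$ markings from $\Reach_1$.
So each $\Reach_k$ is finite and marks only places from $P'$.
As every $t\in T'$ is enabled in some $\Reach_k$, it also produces only on $P'$.

There is no $x\in\N^{T'}$ with $\Delta(x)\geq 0$ and $\Delta(x)\neq 0$.
Otherwise, choose $k$ and $m\in\Reach_k$ with $m\geq\sum_t x(t)\cdot\pre(t)$.
Any sequence with Parikh vector $x$ can be fired from $m$, and it leads to a strictly larger marking.
Repeating it shows that $\Reach_k$ is infinite.

By Farkas' lemma, the following system thus has a solution $y\in\mathbb{Q}^{P'}$:
\[
y(p)\geq 1\ \text{ for }p\in P',\qquad y\cdot\Delta(t)\leq 0\ \text{ for }t\in T'.
\]
The polyhedron of solutions contains no line, so we may take $y$ to be a vertex.
By Cramer's rule, $y(i)$ is a quotient of two integer determinants of order $|P'|$ with entries of absolute value at most $W$.
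Hence $y(i)\leq K$.
No transition in $T'$ increases the product of $y$ with the marking.
For $m\in\Reach_1$ we conclude $|m|\leq y\cdot m\leq y(i)\leq K$.
\qed
\end{proof}

\subsection{Checking the Inclusions}

To compare Parikh images we rely on three known results.
A \emph{linear set} has the form $\{b+\sum_j n_jp_j : n_j\in\N\}$, with a base $b\in\N^d$ and finitely many \emph{periods} $p_j\in\N^d$.
A semilinear set is given as a finite union of linear sets, with numbers in binary.

\begin{lemma}[\cite{KT10}]\label{lem:kt}
For a finite automaton with $n$ states over $d$ letters, one can compute in time $2^{O(d^2\log(dn))}$ its Parikh image as a union of linear sets with at most $d$ periods each.
\end{lemma}

\begin{lemma}[\cite{Huynh86}]\label{lem:huynh}
If two semilinear sets differ, then they differ on a vector whose binary size is polynomial in the size of their representations.
\end{lemma}

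\begin{lemma}[\cite{Kannan87}]\label{lem:ilp}
Feasibility of an integer linear program of size $s$ with $d$ variables can be decided in time $d^{O(d)}s^{O(1)}$.
\end{lemma}

\begin{theorem}\label{thm:bounded}
For bounded workflow nets, and in particular for 1-sound ones, serialisability is in \expspace, separability is in \conexp, and weak separability is \pspace-complete.
The lower bound holds already for sound nets.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:soundbounded}, it is enough to prove the upper bounds for bounded nets.
We first test whether some marking in $\Reach_1$ has more than $K$ tokens.
This can be done in polynomial space, by guessing a case step by step and stopping when the bound is exceeded.
If there is such a marking, the net has none of the three properties by Lemma~\ref{lem:bound}.
Otherwise, $A$ and $A^+$ have at most $(K+1)^{|P|w}+1$ states.
As $w$ is at most the size of the net, they can be built in exponential time.
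We check the conditions of Lemma~\ref{lem:inclusion}.

\emph{Serialisability.}
Language inclusion can be decided in space polynomial in the size of the automata.

\emph{Separability.}
By Lemma~\ref{lem:kt} with $d=|T|$, we obtain $S:=\Psi(L(A))$ and $S^+:=\Psi(L(A^+))$ in exponential time.
If $S^+\not\subseteq S$, then Lemma~\ref{lem:huynh}, applied to $S^+\cup S$ and $S$, gives a vector in $S^+\setminus S$ with exponentially many bits.
We guess this vector and test it against each linear set.
Each test is an integer program with at most $|T|$ variables, so it takes exponential time by Lemma~\ref{lem:ilp}.

\emph{Weak separability.}
Markings with at most $K$ tokens have polynomially many bits, and membership in $\Reach_1$ can be decided in polynomial space.
We enumerate the tuples in condition~3.

\emph{Lower bound.}
Consider a Petri net with places $P_0$ and transitions $T_0$ such that $|\pre(t)|=|\post(t)|\geq 1$ for all $t\in T_0$.
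Let $m_0$ and $m_1$ be markings with $n\geq 1$ tokens each, given in unary.
Deciding whether $m_1$ is reachable from $m_0$ is \pspace-hard~\cite{JLL77}.
We obtain a workflow net by adding places $i,f,h,u,z$ and the following transitions, where $p$ ranges over $P_0$:
\begin{gather*}
i\to m_0,\qquad m_1\to n\cdot u,\qquad u\to p,\qquad p\to z,\qquad n\cdot z\to f,\\
i\to h,\qquad h\to f,\qquad 2h\to f+n\cdot u.
\end{gather*}
Let $D:=P_0\cup\{u,z\}$.
Every marking in $\Reach_k$ has, for some $j$, exactly $nj$ tokens on $D$ and $k-j$ tokens on $\{i,h,f\}$.
The former can be moved to $z$ and turned into $j$ tokens on $f$.
The latter can be moved to $f$ one by one.
So the net is sound.

If $m_1$ is reachable from $m_0$, then $\Reach_1$ contains $n\cdot u$, and hence every multiset of $n$ tokens over $D$.
It also contains $i$, $h$, and $f$.
Every marking in $\Reach_k$ is a sum of $k$ of these, so the net is weakly separable.

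Assume $m_1$ is not reachable from $m_0$.
A case can mark $u$ only by firing $m_1\to n\cdot u$.
At its first firing, all $n$ tokens must lie on $P_0$, so only transitions from $T_0$ were used since $i\to m_0$.
This is impossible, and no case marks $u$.
But $f+n\cdot u\in\Reach_2$, so the net is not weakly separable.
\qed
\end{proof}

\section{From Halting to Separability}

We now drop boundedness and reduce from the halting problem for two-counter machines started with empty counters~\cite{Minsky67}.
One case simulates the machine, possibly with wrong zero tests.
A transition $\tprobe$ is enabled while a test is going wrong.
With the help of a second case, it is also enabled in the halting state.
In a P-explanation, $\tprobe$ can be moved back to a wrong test if there is one.
So only a faithful halting run can lead to a violation.

Two points need care.
First, a P-explanation may reorder a faithful run, and this must not create a wrong test.
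Second, several cases may simulate the machine at once and share its counters, and this must not create a violation.

\subsection{Simulating Zero Tests}

A \emph{counter system} has a finite set of states $Q$, a finite set of counters $C$, and finitely many rules $(q,v,q')\in Q\times\mathbb{Z}^C\times Q$.
A \emph{computation} starts in a state $q_0$ with all counters at zero.
Each rule adds $v$ to the counters, which must stay non-negative.
There is a target state $q_f\neq q_0$.
Some states other than $q_0$ and $q_f$ are \emph{checkpoints}, and each checkpoint $q$ names a counter $\chi(q)$.
A computation is \emph{faithful} if $\chi(q)$ is zero whenever it visits a checkpoint $q$.
A \emph{rearrangement} of a computation is a computation that uses each rule equally often.

\begin{lemma}\label{lem:rigid}
From a two-counter machine one can compute a counter system with the following properties.
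\begin{enumerate}
\item If the machine does not halt, then no faithful computation reaches $q_f$.
\item If the machine halts, then some computation reaches $q_f$ and has only faithful rearrangements.
\end{enumerate}
\end{lemma}
\begin{proof}
We pair each counter $c$ of the machine with a complement $\bar c$.
In the fresh state $q_0$, a loop adds one to both complements.
A rule with effect zero leads from $q_0$ to the initial state of the machine, and $q_f$ is its halting state.
An increment moves one unit from $\bar c$ to $c$, and a decrement moves one unit back.
A zero test on $c$ from $q$ to $q'$ is replaced by a path
\[
q\to r_1\to r_2\to r_3\to r_4\to r_5\to q'
\]
of rules with effect zero through five fresh states.
A loop at $r_2$ moves one unit from $\bar c$ to $c$, and a loop at $r_4$ moves one unit from $c$ to $\bar c$.
The checkpoints are $r_1$, $r_3$, and $r_5$, with $\chi(r_1)=\chi(r_5)=c$ and $\chi(r_3)=\bar c$.
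If the loop at $q_0$ is taken $B$ times, then $c+\bar c=B$ holds from then on.

A faithful computation enters and leaves each such path with $c=0$.
So it simulates the machine correctly, which proves the first claim.

Assume the machine halts after passing $Z$ zero tests, with counter values at most $B$.
We simulate it, taking the loop at $q_0$ exactly $B$ times and both loops of every test exactly $B$ times.
Consider a rearrangement.
It also ends in $q_f$, since it enters and leaves every state equally often as the original.
It takes the loop at $q_0$ exactly $B$ times, passes $Z$ tests, and makes $2BZ$ loop steps inside them.
As $c+\bar c=B$, each stay at $r_2$ or $r_4$ allows at most $B$ loop steps.
So each stay makes exactly $B$ steps.
This forces $c=0$ at $r_1$, $\bar c=0$ at $r_3$, and $c=0$ at $r_5$.
\qed
\end{proof}

\subsection{Detecting Wrong Zero Tests}

Take the counter system from Lemma~\ref{lem:rigid}.
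We add two counters $h$ and $z$ to $C$ that no rule changes.
We set $\chi(q_f):=h$ and let $F$ consist of the checkpoints and $q_f$.
The workflow net $N$ is built in three steps.

\subsubsection{Base net.}
The places are $i$, $g$, the states, and the counters.
The transitions are
\[
\tmain\colon i\to g,\qquad \tside\colon i\to h,\qquad \tspawn\colon g\to g+q_0,
\]
and $q+v^-\to q'+v^+$ for each rule $(q,v,q')$, where $v^+$ and $v^-$ are the positive and the negative part of $v$.
Thanks to $\tspawn$, one case can perform all simulations that several cases perform together.
The place $z$ is never marked.

\subsubsection{Monitors.}
For each $c\in C$ we define the linear form
\[
\lambda_c(m):=m(q_0)+2m(c)+2\sum_{q\in F,\ \chi(q)\neq c}m(q).
\]
We add a place $p_c$ that holds its value.
Let $t$ be a base transition and $e:=\lambda_c(\Delta(t))$.
Then $t$ produces $e$ tokens on $p_c$ if $e\geq 0$, and it consumes $-e$ tokens from $p_c$ otherwise.
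So $m(p_c)=\lambda_c(m)$ holds in all reachable markings.
Since $\lambda_c$ is non-negative on markings, $p_c$ never disables a transition that is enabled in the base net.
We also add the transition
\[
\tprobe\colon\ \sum_{c\in C}2p_c\ \to\ \sum_{c\in C}2p_c.
\]

\subsubsection{Completion.}
Each transition introduced so far gets a fresh output place that counts its firings.
To meet the graph condition of workflow nets, we add the sink $f$, a place $d$, and one more transition.
It consumes a token from every place except $f$, and it produces a token on every place except $i$.
This transition never fires, because $d$ is never marked.
Due to the counting places, every M-explanation in $N$ is a P-explanation.

\begin{lemma}\label{lem:probe}
Let $m\in\Reach_k$ for some $k$.
\begin{enumerate}
\item If $m$ has no token on $Q$, then it does not enable $\tprobe$.
\item If $m$ has exactly one token on $Q$, in state $q$, then it enables $\tprobe$ iff $q\in F$ and $m(\chi(q))>0$.
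\item If $m(q_0)\geq 2$, then $m$ enables $\tprobe$.
\end{enumerate}
\end{lemma}
\begin{proof}
The transition is enabled iff $\lambda_c(m)\geq 2$ for all $c\in C$.
This gives the third claim.
Without a token on $Q$ we have $\lambda_z(m)=0$.
With a single token on $q\notin F$ we have $\lambda_z(m)\leq 1$.
With a single token on $q\in F$ we have $\lambda_c(m)\geq 2$ for $c\neq\chi(q)$, and $\lambda_{\chi(q)}(m)=2m(\chi(q))$.
\qed
\end{proof}

\begin{lemma}\label{lem:nohalt}
If the machine does not halt, then $N$ is separable.
\end{lemma}
\begin{proof}
Let $\sigma$ be a run, and let $\tau$ be its subsequence of $\tspawn$ and rule transitions.
If $\tau$ is empty, then $\sigma$ contains no $\tprobe$ by Lemma~\ref{lem:probe}.
It consists of occurrences of $\tmain$ and $\tside$, each of which is a case.

Otherwise, $\sigma$ contains $\tmain$.
The sequence $\tmain\cdot\tau$ is a case.
Indeed, $\tspawn$ only needs one token on $g$, the rules consume in the base net only from places that are affected by $\tau$ alone, and the monitors disable nothing.
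We make every other occurrence of $\tmain$ and every occurrence of $\tside$ a case of its own.
It remains to place the occurrences of $\tprobe$, if there are any.
Firing $\tprobe$ changes only its counting place.
So it suffices to find a permutation of $\tmain\cdot\tau$ that is a case and passes a marking enabling $\tprobe$.
All occurrences can be inserted at this marking.

If $\tau$ contains $\tspawn$ at least twice, we move all occurrences of $\tspawn$ directly behind $\tmain$.
The result is a case, because $\tspawn$ has a non-negative effect.
It passes a marking with at least two tokens on $q_0$, and Lemma~\ref{lem:probe} applies.

Otherwise, $\tau=\tspawn\cdot\rho$ for a computation $\rho$ of the counter system.
Consider a moment at which $\sigma$ fires $\tprobe$.
By Lemma~\ref{lem:probe}, the current state $q$ belongs to $F$ and $\chi(q)$ is marked.
If $q$ is a checkpoint, then $\rho$ is not faithful.
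If $q=q_f$, then $\rho$ is not faithful by Lemma~\ref{lem:rigid}.
Either way, $\rho$ visits a checkpoint whose counter is positive.
At this point the case $\tmain\cdot\tau$ enables $\tprobe$.
\qed
\end{proof}

\begin{lemma}\label{lem:halt}
If the machine halts, then $N$ has an M-violation in $\Run_2$.
\end{lemma}
\begin{proof}
Let $\rho$ be a computation that reaches $q_f$ and has only faithful rearrangements.
After $\tmain\cdot\tspawn\cdot\rho\cdot\tside$, the only token on $Q$ lies on $q_f$, and $\chi(q_f)=h$ is marked.
By Lemma~\ref{lem:probe},
\[
\sigma:=\tmain\cdot\tspawn\cdot\rho\cdot\tside\cdot\tprobe\ \in\ \Run_2.
\]
Suppose $\sigma$ has an M-explanation, and hence a P-explanation.
It has exactly two non-empty cases, one starting with $\tmain$ and one starting with $\tside$.
No transition is enabled after the case $\tside$.
So the other case consists of $\tmain$, $\tspawn$, and a rearrangement of $\rho$, with $\tprobe$ inserted somewhere.
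This case has at most one token on $Q$ and never marks $h$.
The rearrangement is faithful, so $\chi(q)$ is empty whenever the token lies on some $q\in F$.
By Lemma~\ref{lem:probe}, the case never enables $\tprobe$, a contradiction.
\qed
\end{proof}

\begin{theorem}\label{thm:undec}
Separability and weak separability of workflow nets are undecidable.
Both stay undecidable if explanations are required only for the runs in $\Run_k$, for any fixed $k\geq 2$.
\end{theorem}
\begin{proof}
If the machine does not halt, then by Lemma~\ref{lem:nohalt} every run of $N$ has a P-explanation, which is also an M-explanation.
If the machine halts, then by Lemma~\ref{lem:halt} some run in $\Run_2\subseteq\Run_k$ has neither.
A decision procedure for any of the listed problems would therefore decide the halting problem.
\qed
\end{proof}

\end{document}
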